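\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pe}{\partial_\eta}
\newcommand{\ol}{\overline}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erf}{erf}

\begin{document}

\title[Global weak solutions of the MHD boundary layer equations]{Global weak solutions of the MHD boundary layer equations with large bounded data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the two-dimensional MHD boundary layer equations over a perfectly conducting wall, with equal viscosity and resistivity. We construct global weak solutions for all measurable initial data whose pointwise distance from a uniform tangential magnetic field stays below $5/7$ of the strength of that field. No regularity, decay or monotonicity is required. The solutions continue the local Sobolev solutions and stay attached to the wall, and periodic ones converge to the self-similar shear layer. The proof is by compensated compactness. An Alfv\'en wave can oscillate only where the opposite wave carries no shear, and a special entropy excludes the oscillations that remain.
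\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

When a conducting fluid flows past a wall at large Reynolds number, the velocity and the magnetic field vary rapidly in a thin layer. If the hydrodynamic and magnetic Reynolds numbers are equal and the outflow is uniform, the two-dimensional layer is described by the system (see \cite{GVP,LXY})
\begin{equation}\label{bl}
\left\{
\begin{aligned}
&\partial_tu+(u\partial_x+v\partial_y)u-\partial_y^2u=(b\partial_x+g\partial_y)b,\\
&\partial_tb+(u\partial_x+v\partial_y)b-\partial_y^2b=(b\partial_x+g\partial_y)u,\\
&\partial_xu+\partial_yv=0,\qquad \partial_xb+\partial_yg=0,
\end{aligned}
\right.
\end{equation}
in $\R^2_+=\{(x,y):y>0\}$. Here $(u,v)$ is the velocity and $(b,g)$ is the magnetic field. The fluid adheres to a perfectly conducting wall, and the outflow is a constant state $(\alpha,\beta)$:
\begin{equation}\label{bc}
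(u,v,\partial_yb,g)|_{y=0}=0,\quad \lim_{y\to+\infty}(u,b)=(\alpha,\beta),\quad (u,b)|_{t=0}=(u_{in},b_{in}).
\end{equation}
A tangential magnetic field is expected to keep the layer attached to the wall for all time, whether or not the velocity profile is monotone. Global solutions have been obtained for small smooth perturbations of a uniform field, in particular by Li, Xu and Yang \cite{LiXuYang} in Sobolev spaces. This paper treats data that are neither small nor smooth.

As long as $b>0$, the magnetic stream function $\eta=\int_0^yb\,d\tilde y$ can serve as the normal variable, as in \cite[Section 5]{LXY}. This eliminates $v$ and $g$. With $\rho:=1/b$, the problem takes the conservative form
\begin{equation}\label{fl}
\left\{
\begin{aligned}
&\partial_t\rho+\partial_x(\rho u)=\pe(b^2\pe\rho),\\
&\partial_t(\rho u)+\partial_x(\rho u^2-b)=\pe\big(b^2\pe(\rho u)\big),\\
&(u,\pe b)|_{\eta=0}=0,\qquad (u,b)|_{t=0}=(u_{in},b_{in}).
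\end{aligned}
\right.
\end{equation}
The two formulations are equivalent for smooth solutions (Appendix \ref{appA}). If $b$ lies between two positive constants, then $y\mapsto\eta$ is bi-Lipschitz, with inverse $y=\int_0^\eta\rho\,d\tilde\eta$, even when $b$ is only measurable. Pointwise hypotheses on the data therefore read the same in both variables. We define weak solutions through \eqref{fl}, in the same way as weak solutions of the Prandtl equation are defined in Crocco variables in \cite{XZ}.

\medskip
\noindent{\bf Notations.} From now on all functions depend on $(t,x,\eta)$, and pointwise relations hold almost everywhere. Local spaces such as $L^2_\loc$ are understood up to $t=0$ and up to the wall. Test functions are Lipschitz with compact support, and need not vanish at $t=0$. An equation or inequality holds \emph{with initial value} $a_{in}$ if its weak form contains the corresponding term at $t=0$.

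\begin{definition}\label{def}
Let $u_{in},b_{in}$ be bounded, with $\inf b_{in}>0$. A pair of bounded functions $(u,b)$ on $(0,\infty)\times\R^2_+$ is a \emph{global weak solution} if $\inf b>0$, $\pe u,\pe b\in L^2_\loc$, $u|_{\eta=0}=0$, and
\begin{align*}
&\int\big[\rho\,\partial_t\varphi+\rho u\,\partial_x\varphi-b^2\pe\rho\,\pe\varphi\big]+\int_{t=0}\rho_{in}\varphi=0,\\
&\int\big[\rho u\,\partial_t\varphi+(\rho u^2-b)\partial_x\varphi-b^2\pe(\rho u)\,\pe\varphi\big]+\int_{t=0}\rho_{in}u_{in}\varphi=0
\end{align*}
for all test functions $\varphi$, with $\varphi|_{\eta=0}=0$ in the second identity.
\end{definition}

The far-field condition is not part of the definition, because it is inherited from the data; see \eqref{gauss} below. Our main result is the following.

\begin{theorem}\label{main}
Let $0<m<M<6m$, and let $u_{in},b_{in}$ be measurable functions such that
\begin{equation}\label{data}
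m\le b_{in}\pm u_{in}\le M .
\end{equation}
Then \eqref{fl} has a global weak solution, and $m\le b\pm u\le M$. If the data are periodic in $x$, the solution can be chosen periodic. In particular, a global weak solution exists whenever
\begin{equation}\label{57}
\big\||u_{in}|+|b_{in}-1|\big\|_{L^\infty}<\frac57 .
\end{equation}
\end{theorem}

The next theorem describes the behaviour of weak solutions. Its first two assertions hold for all sub-Alfv\'enic data, that is, for every value of $M/m$.

\begin{theorem}\label{props}
Let $0<m<M$, and let $(u,b)$ be any global weak solution whose data satisfy \eqref{data}.
\begin{enumerate}
\item[(i)] {\rm(Confinement)} One has $m\le b\pm u\le M$. If $\beta\pm\alpha\in[m,M]$ and $|u_{in}-\alpha|+|b_{in}-\beta|\le\delta$ for $\eta\ge L\ge0$, then
\begin{equation}\label{gauss}
|u-\alpha|+|b-\beta|\le\delta+(M-m)\exp\Big(-\frac{(\eta-L)^2}{4M^2t}\Big)\quad\text{for }\eta\ge L.
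\end{equation}
\item[(ii)] {\rm(Weak--strong uniqueness)} Suppose \eqref{fl} has a solution $(u^*,b^*)$ on $[0,T]$ with the same data, which is bounded together with its derivatives $\partial_t,\partial_x,\pe,\pe^2$. Then $(u,b)=(u^*,b^*)$ for $t\le T$.
\item[(iii)] {\rm(Large time)} Suppose that $M<6m$, that $(u,b)$ is periodic in $x$, and that $(u_{in},b_{in})\to(\alpha,\beta)$ uniformly as $\eta\to+\infty$. Then, as $\lambda\to+\infty$,
\[
(u,b)(\lambda^2t,\lambda^2x,\lambda\eta)\longrightarrow\Big(\alpha\erf\Big(\frac{\eta}{2\beta\sqrt t}\Big),\ \beta\Big)\quad\text{in }L^1_\loc .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{LiXuYang} the outflow is at rest, and the perturbation has zero mean in $y$ and is small in a Gaussian-weighted space with eight tangential derivatives. Hypothesis \eqref{data} involves no derivative and is invariant under the scaling $(t,x,y)\mapsto(\lambda^2t,\lambda^2x,\lambda y)$ of the equations. It allows back flow, discontinuities, and any outflow with $|\alpha|<\frac57\beta$. On the other hand, our solutions are only weak. Our magnetic boundary condition is that of \cite{LXY}, whereas \cite{LiXuYang} prescribes $b$ on the wall.
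\end{remark}

\begin{remark}
For the local Sobolev solutions of \cite[Theorem 1.1]{LXY} with uniform outflow, the derivatives $\partial_t$, $\partial_x$, $(1+y)\partial_y$ and $\partial_y^2$ of $(u,b)$ are bounded. So (ii) applies to them, and Theorem \ref{main} continues them for all time. Since $my\le\eta\le My$, estimate \eqref{gauss} shows that the thickness of the layer is $O(1+\sqrt t)$, uniformly in $x$. This excludes separation, in the sense of an ejection of the layer into the outer flow.
\end{remark}

\begin{remark}
Two questions remain open here. We do not prove uniqueness or smoothness beyond the lifespan of a strong solution. We also do not prove existence in the whole sub-Alfv\'enic range, which would replace $5/7$ by $1$ in \eqref{57}. The restriction $M<6m$ enters only through Lemma \ref{alg}; see Remarks \ref{limit} and \ref{full}.
\end{remark}

We now recall earlier work. For the Prandtl equation, local well-posedness with finite regularity holds under Oleinik's monotonicity condition \cite{OS,AWXY,MW}. Without it there is ill-posedness in Sobolev spaces \cite{GVD} and blow-up \cite{EE}. The global theory for large data began with Xin and Zhang \cite{XZ}, who constructed weak solutions for monotone data and favourable pressure. Uniqueness and smoothness came later; see Xin, Zhang and Zhao \cite{XZZ} and Jia, Lei and Yuan \cite{JLY}. That theory rests on the reduction to a scalar equation by the Crocco transformation.

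For the MHD layer, Liu, Xie and Yang \cite{LXY} showed that a non-vanishing tangential field replaces monotonicity in the local Sobolev theory. Local Gevrey solutions without structural assumption were obtained in \cite{LY}. Long lifespans for small Sobolev data were proved in \cite{CRWZ}. Global solutions were constructed in analytic spaces \cite{LZ,LiXie}, in Gevrey spaces \cite{TW}, and in Sobolev spaces \cite{LiXuYang}. All these global results are perturbative. Theorem \ref{main} is a counterpart of the theorem of Xin and Zhang, with a bound on the amplitude in place of monotonicity. The proof is of a different kind, since \eqref{fl} is a system and we have no estimate at all on tangential derivatives.

The paper is organized as follows. Section \ref{s2} states the compactness theorem on which the existence proof rests and explains the method. Sections \ref{s3}--\ref{s5} prove it, and Section \ref{s6} deduces Theorems \ref{main} and \ref{props}. The appendices contain the change of variables and an algebraic computation.

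\section{Compactness theorem}\label{s2}

\subsection{Els\"asser variables and reflection}
Extend $b$ evenly and $u$ oddly to $\eta\in\R$, and write $\check a(t,x,\eta)=a(t,x,-\eta)$. Set
\[
p=b+u,\qquad q=b-u=\check p,\qquad c=-\sgn(\eta)\,q .
\]
The function $p$ determines all the unknowns, since $b=(p+\check p)/2$. The no-slip condition says that $p$ has no jump at $\eta=0$. For $\eps\in[0,1]$ consider the system
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\partial_t\rho+\partial_x(\rho c)=\pe(b^2\pe\rho)+\eps\partial_x^2\rho,\\
&\partial_t(\rho p)+\partial_x(\rho cp)=\pe\big(b^2\pe(\rho p)\big)+\eps\partial_x^2(\rho p).
\end{aligned}
\right.
\end{equation}
We consider it on the domains $\mathcal Q_k=(0,k)\times\R\times(-k,k)$, $k\le\infty$. By a \emph{solution} we mean a bounded function $p$ with $\inf b>0$ and $\pe p,\eps\partial_xp\in L^2_\loc$, which satisfies \eqref{sys} with initial values $\rho_{in}$ and $\rho_{in}p_{in}$.

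Observe that
\begin{equation}\label{flux}
\rho p=1+\rho u,\qquad \rho c=\sgn(\eta)(\rho u-1),\qquad \rho cp=\sgn(\eta)(\rho u^2-b).
\end{equation}
Hence all terms of the first equation in \eqref{sys} are even in $\eta$, and all terms of the second are odd. Splitting test functions into even and odd parts, we see that solutions of \eqref{sys} on $\mathcal Q_\infty$ with $\eps=0$ are exactly the weak solutions of Definition \ref{def}. When $\eps=0$, smooth solutions satisfy
\begin{equation}\label{L}
\mathcal Lp=0,\qquad \mathcal L:=\partial_t+c\,\partial_x-b^2\pe^2 .
\end{equation}
This is the source of the maximum principle.

\subsection{Methodology and statement of the compactness theorem}

\begin{theorem}[Compactness]\label{comp}
Let $0<m<M<6m$ and $0\le\eps_k\to0$. Let $p^k$ be a solution of \eqref{sys} on $\mathcal Q_k$ with $\eps=\eps_k$. Assume that $p^k$ and its datum $p^k_{in}$ take values in $[m,M]$, and that $p^k_{in}\to p_{in}$ in $L^1_\loc$. Then a subsequence of $p^k$ converges in $L^1_\loc$ to a solution of \eqref{sys} on $\mathcal Q_\infty$ with $\eps=0$ and datum $p_{in}$.
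\end{theorem}

The uniform bounds at our disposal control only $p^k$ in $L^\infty$ and $\pe p^k$ in $L^2_\loc$. The task is to exclude oscillations in $(t,x)$.

For fixed $\eta$, the left side of \eqref{fl} is the Chaplygin gas system (see e.g. \cite{Brenier}), whose two characteristic fields are linearly degenerate. Oscillations in such systems were studied by Rascle \cite{Rascle} and Serre \cite{Serre} using compensated compactness \cite{Murat,Tartar}. They are neither created nor damped, but simply transported. In \eqref{fl} the nonlinear diffusion in $\eta$ can amplify them, at a rate for which we have no Gronwall bound. We proceed in three steps.

First, we apply the div--curl lemma to \emph{two different field lines} $\eta_1$ and $\eta_2$. Oscillations of $p$ on neighbouring lines are correlated, so they must travel at the same speed. It follows that $p^k$ can oscillate only where the mean of $q^k$ has no shear, and symmetrically (Proposition \ref{rigid}).

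Second, we show that the weak limit obeys the chain rule (Lemma \ref{chain}). This is a renormalization property in the sense of DiPerna and Lions \cite{DL}. For one-dimensional transport without source terms it is known to hold with merely bounded coefficients \cite{Panov}. We treat the diffusion terms by averaging along each field line with respect to its own mass coordinate.

Third, as in the theory of compressible fluids \cite{Lions}, we measure oscillations by the defect of a convex entropy $\rho f(p)$. By the first step, this defect can be produced only where $q^k$ converges strongly. There the production is dominated by the dissipation, provided $1/f''$ satisfies the following inequality.

\subsection{An inequality for a cubic weight}

\begin{lemma}\label{alg}
Let $0<m<M<6m$. There is a smooth function $\Phi>0$ on $[m,M]$ such that, for all $\lambda,\mu,\nu\in[m,M]$,
\begin{equation}\label{key}
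\frac14\Big(1+\frac{(\mu+\nu)^2}{(\lambda+\nu)^2}\Big)^2\Phi(\lambda)\le\Phi(\mu)+\Big(\Phi'(\mu)-\frac{2\Phi(\mu)}{\mu+\nu}\Big)(\lambda-\mu).
\end{equation}
\end{lemma}

The function $\Phi$ is a cubic polynomial. The verification is given in Appendix \ref{appB}.

\begin{remark}\label{limit}
Letting $\lambda\to\mu$ in \eqref{key} shows that $H(s)=s^{-2}\Phi(s-\nu)$ satisfies $s^2H''+2H\le0$. By Sturm comparison, this has no positive solution on $[s_0,s_1]$ if $s_1/s_0>e^{2\pi/\sqrt7}$. Thus no choice of $\Phi$ covers all values of $M/m$.
\end{remark}

\section{Preliminary lemmas}\label{s3}

Let $\mathcal A$ be the class of locally bounded functions $a$ with $\pe a\in L^2_\loc$. We say that $a_j\to a$ in $\mathcal A$ if the $a_j$ are locally uniformly bounded and $(a_j,\pe a_j)\to(a,\pe a)$ in $L^2_\loc$. Products and compositions with $C^1$ functions preserve this convergence. For $a\in\mathcal A$ and $F\in L^2_\loc$ we define the distribution
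\begin{equation}\label{prod}
a\,\pe F:=\pe(aF)-F\pe a .
\end{equation}
It depends continuously on $(a,F)\in\mathcal A\times L^2_\loc$.

\begin{lemma}[Chain rule]\label{chain}
On a domain $(0,T)\times\R\times(-R,R)$ with $T,R\le\infty$, let $\rho,w\in\mathcal A$, $c\in L^\infty$ and $F_0,F_1,S\in L^2_\loc$. Suppose that
\[
\partial_t\rho+\partial_x(\rho c)=\pe F_0,\qquad \partial_t(\rho w)+\partial_x(\rho cw)=\pe F_1+S
\]
with initial values $\rho_{in}$ and $\rho_{in}w_{in}$. Assume that $\rho$ and $\rho_{in}$ lie between two positive constants and that $w_{in}$ is locally bounded. Put $G=F_1-wF_0$. Then for every $f\in C^2(\R)$,
\begin{multline}\label{chaineq}
\partial_t\big(\rho f(w)\big)+\partial_x\big(\rho cf(w)\big)\\
=\pe\big(f(w)F_0+f'(w)G\big)-f''(w)\,G\,\pe w+f'(w)S,
\end{multline}
with initial value $\rho_{in}f(w_{in})$.
\end{lemma}

\begin{proof}
{\it Step 1 (Averaging in the mass coordinate).} Put $\pi=\rho w$, and denote by a superscript $\delta$ the convolution in $(x,\eta)$ with a mollifier of width $\delta$. Define
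\[
c_\delta=(\rho c)^\delta/\rho^\delta,\qquad r_\delta=(\pi c)^\delta-\pi^\delta c_\delta .
\]
As $\delta\to0$, we have $c_\delta\to c$ and $r_\delta\to0$ in $L^2_\loc$, with local uniform bounds. The functions $\rho^\delta,\pi^\delta$ are smooth in $(x,\eta)$ and absolutely continuous in $t$, and their initial values are the mollified data. Omitting $\delta$ in the rest of this step, we have
\[
\partial_t\rho+\partial_x(\rho c)=\pe F_0,\qquad \partial_t\pi+\partial_x(\pi c+r)=\pe F_1+S .
\]

Fix $\kappa\in C_c^\infty(\R)$ with $\int\kappa=1$, and let $\ell>0$. For $\xi\in\R$ put
\[
\mathsf Ta=a(t,x+\ell\xi,\eta),\qquad \mathsf Ia=\int_0^\xi a(t,x+\ell\xi',\eta)\,d\xi',
\]
and define
\[
w_\ell=\int_\R\kappa(\mathsf I\rho)\,\mathsf T\pi\,d\xi .
\]
Since $\rho$ is bounded below, only a fixed bounded range of $\xi$ contributes. Let $D=\partial_t+c\,\partial_x$ and $\gamma=(\mathsf Tc-c)/\ell$. From $\partial_x\mathsf Ia=(\mathsf Ta-a)/\ell$ and $\partial_x\mathsf Ta=\ell^{-1}\partial_\xi\mathsf Ta$ we get
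\begin{align*}
D(\mathsf I\rho)&=-\gamma\,\mathsf T\rho+\pe\mathsf IF_0,\\
D(\mathsf T\pi)&=-\partial_\xi\big(\gamma\,\mathsf T\pi+\ell^{-1}\mathsf Tr\big)+\pe\mathsf TF_1+\mathsf TS .
\end{align*}
Because $\partial_\xi\mathsf I\rho=\mathsf T\rho$, the two terms of $D\big(\kappa(\mathsf I\rho)\mathsf T\pi\big)$ containing $\gamma$ add up to $-\partial_\xi\big(\kappa(\mathsf I\rho)\gamma\,\mathsf T\pi\big)$. They disappear after integration in $\xi$. Therefore
\begin{multline}\label{wl}
\partial_t\big(\rho f(w_\ell)\big)+\partial_x\big(\rho cf(w_\ell)\big)=f(w_\ell)\pe F_0
+\rho f'(w_\ell)\int_\R\Big[\kappa'(\mathsf I\rho)(\mathsf T\pi)\,\pe\mathsf IF_0\\
+\kappa(\mathsf I\rho)\big(\pe\mathsf TF_1+\mathsf TS\big)+\ell^{-1}\kappa'(\mathsf I\rho)\,\mathsf T(\rho r)\Big]d\xi .
\end{multline}

{\it Step 2 (Passage to the limit).} Let $\delta\to0$ with $\ell$ fixed. Then $\rho^\delta\to\rho$ and $\pi^\delta\to\pi$ in $\mathcal A$. By the continuity of \eqref{prod}, identity \eqref{wl} holds for the original functions with $r=0$.

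Now let $\ell\to0$. Translations are continuous in $L^2_\loc$. So, uniformly for bounded $\xi$, we have $\mathsf I\rho\to\xi\rho$ and $\mathsf T\pi\to\pi$ in $\mathcal A$, and $(\mathsf IF_0,\mathsf TF_1,\mathsf TS)\to(\xi F_0,F_1,S)$ in $L^2_\loc$. Moreover
\[
\int\kappa(\xi\rho)\,d\xi=\rho^{-1},\qquad \int\xi\kappa'(\xi\rho)\,d\xi=-\rho^{-2}.
\]
Hence $w_\ell\to w$ in $\mathcal A$, and the right side of \eqref{wl} tends to
\[
\big(f(w)-wf'(w)\big)\pe F_0+f'(w)\big(\pe F_1+S\big).
\]
By \eqref{prod} this is the right side of \eqref{chaineq}. In both limits the initial values converge in $L^1_\loc$, and the final one is $\rho_{in}f(w_{in})$.
\end{proof}

Fix an even function $\zeta\in C_c^\infty((-2,2))$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$. Put $\zeta_R(\eta)=\zeta(\eta/R)$.

\begin{lemma}[Entropy identity]\label{entropy}
Let $p$ solve \eqref{sys} on $\mathcal Q_k$, let $f\in C^2(\R)$, and put $E=\rho f(p)$. Then
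\begin{equation}\label{ent}
\partial_tE+\partial_x(cE)=\pe(b^2\pe E)+\eps\partial_x^2E-f''(p)\big(b|\pe p|^2+\eps\rho|\partial_xp|^2\big),
\end{equation}
with initial value $\rho_{in}f(p_{in})$. Moreover, for every compact $K\subset[0,k-1)\times\R$ and every $1\le R<k/2$,
\begin{equation}\label{energy}
\int_K\int_{-R}^R\big(|\pe p|^2+|\pe q|^2+\eps|\partial_xp|^2+\eps|\partial_xq|^2\big)\le C_KR .
\end{equation}
The constant depends only on $K$, the upper bound for $|p|$ and the lower bound for $b$.
\end{lemma}

\begin{proof}
If $\eps=0$, apply Lemma \ref{chain} with $w=p$, $F_0=b^2\pe\rho$ and $F_1=b^2\pe(\rho p)$, so that $G=b\,\pe p$. If $\eps>0$, then $\rho$ and $\rho p$ belong locally to $L^2_tH^1$ and their time derivatives to $L^2_tH^{-1}$, so the usual chain rule applies. Multiplying the two equations by $f(p)-pf'(p)$ and $f'(p)$ and adding gives \eqref{ent}.

For \eqref{energy}, take $f(p)=p^2$ and test with $\chi^2$, where $\chi=\chi_1(t,x)\zeta_R(\eta)$ and $\chi_1$ is a cutoff equal to $1$ on $K$. The initial term and the transport terms are bounded by $C_KR$. For $\partial\in\{\pe,\partial_x\}$ we have $|\partial E|\le C(|\partial p|+|\partial q|)$. Also $\int\chi^2|\partial q|^2=\int\chi^2|\partial p|^2$, because $\chi$ is even in $\eta$. So Young's inequality absorbs the remaining terms into the dissipation.
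\end{proof}

The next lemma replaces integration over the whole plane. It is the reason why no decay of the data is needed.

\begin{lemma}[Vanishing lemma]\label{vanish}
On $(0,T)\times\R^2$ let $\Gamma\ge0$ be bounded, let $|J|\le C_0\Gamma$, and let $\mathcal F\in L^1_\loc$. Suppose that
\[
\partial_t\Gamma+\partial_xJ\le\pe\mathcal F+C_0\Gamma
\]
with initial value zero. Suppose also that, for every compact $K\subset[0,T)\times\R$ and all $R\ge1$,
\begin{equation}\label{Fb}
\int_{K\times\R}\zeta_R|\mathcal F|\le C_KR^{1/2}\Big(\int_{K\times\R}\zeta_R^2\,\Gamma\Big)^{1/2}.
\end{equation}
Then $\Gamma=0$.
\end{lemma}

\begin{proof}
For $T'<T$ and $x_0\in\R$, let $\theta=\big((C_0+1)(T'-t)-|x-x_0|\big)_+$, and let $K$ be its support in $\{t\ge0\}$. On $K$ we have $-\Gamma\partial_t\theta-J\partial_x\theta\ge\Gamma$. Testing with $e^{-C_0t}\theta\zeta_R^2$ shows that $X_R=\int_{K\times\R}\zeta_R^2\Gamma$ satisfies
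\[
X_R\le\frac CR\int_{K\times\R}\zeta_R|\mathcal F|\le CR^{-1/2}X_R^{1/2},
\]
with $C$ independent of $R$. Thus $X_R\le C^2/R$. Letting $R\to\infty$ gives $\Gamma=0$ on $K\times\R$, and these sets cover $(0,T)\times\R^2$.
\end{proof}

\section{Rigidity of the oscillations}\label{s4}

In this section $p^k$ is as in Theorem \ref{comp}, except that the ratio $M/m$ is arbitrary. By \eqref{energy} and a diagonal argument we may pass to a subsequence with the following property. For every continuous $\Psi$ on $[m,M]^2$, the functions $\Psi^k=\Psi(p^k,q^k)$ converge weakly-$*$ in $L^\infty$, and $\Psi^k\pe p^k$ and $\Psi^k\pe q^k$ converge weakly in $L^2_\loc$. The limits are denoted by $\ol\Psi$, $\ol{\Psi\pe p}$ and $\ol{\Psi\pe q}$. Bounded coefficients that do not depend on $k$ may be moved under the bar. If $\Psi\in C^1$, then $\ol\Psi\in\mathcal A$ and $\pe\ol\Psi=\ol{\pe\Psi}$.

Define the mass-weighted means and the variance by
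\[
\tilde p=\frac{\ol{\rho p}}{\ol\rho},\qquad \tilde q=\frac{\ol{\rho q}}{\ol\rho},\qquad \tilde b=\frac{\tilde p+\tilde q}2=\frac1{\ol\rho},\qquad V=\ol{\rho(p-\tilde p)^2}.
\]
The functions $\tilde p,\tilde q$ belong to $\mathcal A$, take values in $[m,M]$, and are reflections of each other. Hence $\check V=\ol{\rho(q-\tilde q)^2}$. In $L^2_\loc$ we have $p^k\to\tilde p$ on the set $\{V=0\}$, and $q^k\to\tilde q$ on the set $\{\check V=0\}$.

We use the div--curl lemma together with Murat's lemma, in the following form (see \cite{Murat,Murat2,Tartar} or \cite[Chapter XVII]{Dafermos}). Let $\Omega\subset\R^2$ be open, and let $A^k\rightharpoonup A$ and $B^k\rightharpoonup B$ weakly-$*$ in $L^\infty(\Omega;\R^2)$. Suppose that each of $\operatorname{div}A^k$ and $\operatorname{div}B^k$ is the sum of a sequence bounded in $L^1_\loc$ and a sequence tending to zero in $H^{-1}_\loc$. Then $\det(A^k,B^k)\rightharpoonup\det(A,B)$ weakly-$*$.

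\begin{proposition}\label{rigid}
For every $f\in C^2$,
\begin{equation}\label{indep}
\ol{\rho qf(p)}=\tilde q\;\ol{\rho f(p)} .
\end{equation}
Moreover,
\begin{equation}\label{flat}
V\,\pe\tilde q=0\qquad\text{and}\qquad\check V\,\pe\tilde p=0 .
\end{equation}
\end{proposition}

\begin{proof}
{\it Step 1 (Two field lines).} Let $\Omega\Subset(0,\infty)\times\R$ be open, and let $I$ be a bounded open interval not containing $0$. Then $c^k=\mp q^k$ on $I$, with a fixed sign. For $\varphi\in C_c^\infty(I)$ and $E^k=\rho^kf(p^k)$, consider the vector field
\[
A^k(t,x)=\int_I\big(E^k,\ c^kE^k\big)\varphi\,d\eta\qquad\text{on }\Omega .
\]
By \eqref{ent} and \eqref{energy}, its divergence is the sum of a sequence bounded in $L^1(\Omega)$ and of $\partial_x\int\eps_k\partial_xE^k\varphi\,d\eta$. The latter is $O(\sqrt{\eps_k})$ in $H^{-1}(\Omega)$.

We apply the div--curl lemma to two such fields, built from $f,h\in C^2$ and two test functions. Let the subscripts $1,2$ denote evaluation at $\eta_1,\eta_2\in I$. We obtain
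\begin{equation}\label{two}
\rho^k_1\rho^k_2\,(q_1^k-q_2^k)f(p_1^k)h(p_2^k)\rightharpoonup
\big(\ol{\rho qf(p)}\big)_1\big(\ol{\rho h(p)}\big)_2-\big(\ol{\rho f(p)}\big)_1\big(\ol{\rho qh(p)}\big)_2
\end{equation}
weakly-$*$ in $L^\infty(\Omega\times I\times I)$.

By \eqref{energy}, the maps $\eta\mapsto(p^k,q^k)(\cdot,\cdot,\eta)$ are uniformly H\"older continuous with values in $L^2(\Omega)$. So both sides of \eqref{two} are equicontinuous in $(\eta_1,\eta_2)$ with values in $L^2(\Omega)$. Hence \eqref{two} holds weakly-$*$ in $L^\infty(\Omega)$ for \emph{every} pair $(\eta_1,\eta_2)$. Taking $\eta_1=\eta_2$ and $h=1$ gives \eqref{indep}.

{\it Step 2 (Absence of shear).} By \eqref{indep}, the right side of \eqref{two} equals $(\tilde q_1-\tilde q_2)\big(\ol{\rho f(p)}\big)_1\big(\ol{\rho h(p)}\big)_2$. Expanding the square $(p_1^k-p_2^k)^2$, we find
\[
\rho^k_1\rho^k_2\,(q_1^k-q_2^k)(p_1^k-p_2^k)^2\rightharpoonup
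(\tilde q_1-\tilde q_2)\Big[\ol\rho_2V_1+\ol\rho_1V_2+\ol\rho_1\ol\rho_2(\tilde p_1-\tilde p_2)^2\Big].
\]
The bracket is at least $V_1/M$. Take $\eta_1=\eta\in I'\Subset I$ and $\eta_2=\eta+\ell$ with $\ell$ small, and write $\Delta_\ell a=a(\cdot,\cdot,\eta+\ell)-a$. Weak lower semicontinuity and \eqref{energy} give
\[
\int_{\Omega\times I'}V|\Delta_\ell\tilde q|\le C\liminf_{k\to\infty}\|\Delta_\ell q^k\|_{L^2(\Omega\times I')}\|\Delta_\ell p^k\|_{L^2(\Omega\times I')}\le C\ell^2 .
\]
Divide by $|\ell|$ and let $\ell\to0$. Since $\Delta_\ell\tilde q/\ell\to\pe\tilde q$ in $L^2_\loc$, we obtain $V\pe\tilde q=0$. The second identity in \eqref{flat} is the reflection of the first.
\end{proof}

\begin{remark}\label{full}
Thus, for every value of $M/m$, both $p^k$ and $q^k$ converge strongly on the set where $\pe\tilde p\,\pe\tilde q\neq0$. By \eqref{indep}, the transport terms always pass to the limit.
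\end{remark}

Let $\Sigma=\{\pe\tilde p\ne0\}$. By \eqref{flat},
\begin{equation}\label{qstrong}
(q^k-\tilde q)\mathbf 1_\Sigma\to0\quad\text{in }L^2_\loc .
\end{equation}

\begin{lemma}\label{dq}
For every $\Psi\in C^1([m,M]^2)$ we have $\ol{\Psi\pe q}=\Psi(\tilde p,\tilde q)\,\pe\tilde q$ on $\Sigma$.
\end{lemma}

\begin{proof}
The function $z=\ol{\Psi(q-\tilde q)}$ belongs to $\mathcal A$ and vanishes on $\Sigma$, by \eqref{qstrong}. The derivative of a Sobolev function vanishes almost everywhere on its zero set, so $\pe z=0$ on $\Sigma$. On the other hand, $\pe z$ is the weak limit of
\[
\Psi^k(\pe q^k-\pe\tilde q)+(q^k-\tilde q)\pe\Psi^k .
\]
The last term tends to zero in $L^1_\loc$ on $\Sigma$. Hence $\ol{\Psi\pe q}=\ol\Psi\,\pe\tilde q$ on $\Sigma$. At points of $\Sigma$ where $\pe\tilde q\ne0$, we have $V=\check V=0$ by \eqref{flat}, and therefore $\ol\Psi=\Psi(\tilde p,\tilde q)$.
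\end{proof}

\section{Estimate on the entropy defect}\label{s5}

We now assume $M<6m$. Let $\Phi$ be given by Lemma \ref{alg}, and choose $f\in C^2(\R)$ with
\[
f''=1/\Phi\quad\text{on }[m,M].
\]
Put $f(p\,|\,\tilde p)=f(p)-f(\tilde p)-f'(\tilde p)(p-\tilde p)$. The entropy defect is
\[
\Gamma:=\ol{\rho f(p)}-\ol\rho f(\tilde p)=\ol{\rho f(p\,|\,\tilde p)} .
\]
It satisfies $C^{-1}V\le\Gamma\le CV$. After a further extraction, $b^kf''(p^k)|\pe p^k|^2$ converges weakly-$*$ to a Radon measure $\mathcal D\ge0$ on $[0,\infty)\times\R^2$.

Let $\tilde c=-\sgn(\eta)\tilde q$. By \eqref{indep} and \eqref{energy}, the limit of \eqref{sys} is
\begin{equation}\label{limsys}
\partial_t\ol\rho+\partial_x(\ol\rho\,\tilde c)=\pe F_0,\qquad
\partial_t(\ol\rho\,\tilde p)+\partial_x(\ol\rho\,\tilde c\,\tilde p)=\pe F_1,
\end{equation}
with initial values $\rho_{in}$ and $\rho_{in}p_{in}$, where $F_0=-\ol{\pe b}$ and $F_1=\ol{b\,\pe p-p\,\pe b}$. Lemma \ref{chain} applies to \eqref{limsys}, with
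\begin{equation}\label{G}
G=F_1-\tilde pF_0=\ol{b\,\pe p-(p-\tilde p)\pe b}.
\end{equation}
Similarly, passing to the limit in \eqref{ent} and discarding the nonnegative term $\eps_k\rho^kf''|\partial_xp^k|^2$ gives
\[
\partial_t\ol{\rho f(p)}+\partial_x\big(\tilde c\,\ol{\rho f(p)}\big)\le\pe\,\ol{bf'(p)\pe p-f(p)\pe b}-\mathcal D,
\]
with initial value $\rho_{in}f(p_{in})$. We subtract the identity \eqref{chaineq} for $\ol\rho f(\tilde p)$ and obtain
\begin{equation}\label{gap}
\partial_t\Gamma+\partial_x(\tilde c\,\Gamma)\le\pe\mathcal F+f''(\tilde p)\,G\,\pe\tilde p-\mathcal D,
\end{equation}
with initial value zero. Here
\begin{equation}\label{F}
\mathcal F=\ol{b\big(f'(p)-f'(\tilde p)\big)\pe p-f(p\,|\,\tilde p)\,\pe b}.
\end{equation}

\begin{proposition}\label{sign}
We have $f''(\tilde p)\,G\,\pe\tilde p\le\mathcal D$ in the sense of measures.
\end{proposition}

\begin{proof}
The left side vanishes outside $\Sigma$. In Steps 1 and 2 all relations are asserted on $\Sigma$ only.

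{\it Step 1 (The production term).} Since $b=(p+q)/2$, formula \eqref{G} reads
\[
G=\tfrac12\,\ol{(\tilde p+q)\pe p}-\tfrac12\,\ol{(p-\tilde p)\pe q}.
\]
By \eqref{qstrong} the first term equals $\tilde b\,\ol{\pe p}$. By Lemma \ref{dq}, applied to $\Psi=p$ and $\Psi=1$, the second term vanishes. Thus $G=\tilde b\,\ol{\pe p}$.

Next, the identity $\pe\ol\rho=\ol{\pe\rho}$ and Lemma \ref{dq} give
\[
\tilde b^{-2}(\pe\tilde p+\pe\tilde q)=\ol{b^{-2}\pe p}+\ol{b^{-2}\pe q}=\ol{b^{-2}\pe p}+\tilde b^{-2}\pe\tilde q .
\]
Hence $\pe\tilde p=\ol{(\tilde b/b)^2\pe p}$. Define
\[
\omega^k=\frac12\Big(1+\frac{\tilde b^2}{(b^k)^2}\Big),\qquad N=\ol{\omega\,\pe p}.
\]
Then $N=\frac12\big(\ol{\pe p}+\pe\tilde p\big)$, and therefore
\begin{equation}\label{amgm}
G\,\pe\tilde p=\tilde b\;\ol{\pe p}\;\pe\tilde p\le\tilde bN^2 .
\end{equation}

{\it Step 2 (Use of the cubic weight).} Apply \eqref{key} with $(\lambda,\mu,\nu)=(p^k,\tilde p,\tilde q)$. The quotient $(\tilde p+\tilde q)/(p^k+\tilde q)$ differs from $\tilde b/b^k$ by at most $C|q^k-\tilde q|$. Hence
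\[
(\omega^k)^2\Phi(p^k)\le\Phi(\tilde p)+\Big(\Phi'(\tilde p)-\frac{\Phi(\tilde p)}{\tilde b}\Big)(p^k-\tilde p)+C|q^k-\tilde q| .
\]
Multiply by $\rho^k$ and pass to the limit. By \eqref{qstrong} and $\ol{\rho(p-\tilde p)}=0$,
\begin{equation}\label{jensen}
\ol{\rho\,\omega^2\Phi(p)}\le\Phi(\tilde p)/\tilde b .
\end{equation}

{\it Step 3 (Comparison with the dissipation).} Let $\Lambda=\mathbf 1_\Sigma\,\tilde bN/\Phi(\tilde p)$, which belongs to $L^2_\loc$. Young's inequality gives, everywhere,
\[
\frac{b^k|\pe p^k|^2}{\Phi(p^k)}\ge2\Lambda\,\omega^k\pe p^k-\Lambda^2\rho^k(\omega^k)^2\Phi(p^k).
\]
The right side converges weakly in $L^1_\loc$. Using \eqref{jensen} and then \eqref{amgm}, we get
\[
\mathcal D\ge2\Lambda N-\Lambda^2\frac{\Phi(\tilde p)}{\tilde b}=\mathbf 1_\Sigma\frac{\tilde bN^2}{\Phi(\tilde p)}\ge f''(\tilde p)\,G\,\pe\tilde p .\qedhere
\]
\end{proof}

\begin{proof}[Completing the proof of Theorem \ref{comp}]
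By \eqref{gap} and Proposition \ref{sign},
\[
\partial_t\Gamma+\partial_x(\tilde c\,\Gamma)\le\pe\mathcal F,
\]
with initial value zero. By \eqref{F}, the flux $\mathcal F$ is the weak limit of functions bounded by $C|p^k-\tilde p|\,(|\pe p^k|+|\pe q^k|)$. Weak lower semicontinuity, the Cauchy--Schwarz inequality and \eqref{energy} yield
\[
\int_{K\times\R}\zeta_R|\mathcal F|\le C_KR^{1/2}\Big(\int_{K\times\R}\zeta_R^2V\Big)^{1/2}.
\]
As $V\le C\Gamma$, Lemma \ref{vanish} gives $\Gamma=0$. So $V=\check V=0$, and $(p^k,q^k)\to(\tilde p,\tilde q)$ in $L^2_\loc$. The $\eta$-derivatives converge weakly, and they enter \eqref{sys} linearly. Therefore $F_0=\tilde b^2\pe\ol\rho$ and $F_1=\tilde b^2\pe(\ol\rho\,\tilde p)$. By \eqref{limsys}, $\tilde p$ solves \eqref{sys} with $\eps=0$.
\end{proof}

\section{Proof of the main results}\label{s6}

\subsection{Proof of Theorem \ref{main}}
Condition \eqref{data} says that the extended function $p_{in}$ takes values in $[m,M]$. Choose smooth functions $p_{in}^k$ with values in $[m,M]$, periodic in $x$ and $2k$-periodic in $\eta$, such that $p^k_{in}\to p_{in}$ in $L^1_\loc$. If $p_{in}$ is periodic in $x$, we keep its period. Let $\mathbb T$ be the corresponding two-dimensional torus, let $\sigma$ be the $2k$-periodic function equal to $\sgn\eta$ on $(-k,k)$, and let $\eps=1/k$.

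We work with the unknown $W=(\rho,n)$, where $n=\rho u$. Put
\[
\mathsf F(W)=\Big(n-1,\ \frac{n^2-1}\rho\Big),\qquad
\mathcal K=\{(\rho,n):\ m\rho\le1\pm n\le M\rho\}.
\]
Let $\mathcal K'$ be defined like $\mathcal K$, with $(m/2,2M)$ in place of $(m,M)$. Both sets are compact and convex, lie in $\{\rho>0\}$, and are symmetric under $n\mapsto-n$. Moreover $\mathcal K$ lies in the interior of $\mathcal K'$. Let $\Pi$ be the nearest point projection onto $\mathcal K'$.

Let $\hat W$ be continuous on $[0,k]\times\mathbb T$, with first component even and second component odd in $\eta$. Write $\Pi\hat W=(\rho_*,n_*)$, and solve
\[
\partial_tW-\pe(\rho_*^{-2}\pe W)-\eps\partial_x^2W=-\partial_x\big(\sigma\mathsf F(\Pi\hat W)\big),\qquad W|_{t=0}=W^k_{in}.
\]
These are two scalar uniformly parabolic equations in divergence form. The coefficients are bounded, the data are smooth, and the right sides are derivatives of bounded functions. By the De Giorgi--Nash theory \cite[Chapter III, Sections 4, 7, 10]{LSU}, there is a unique solution in $L^2_tH^1$. It is H\"older continuous on $[0,k]\times\mathbb T$, and both norms are bounded independently of $\hat W$.

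By uniqueness, $W$ has the same parity as $\hat W$. By uniqueness and the above bounds, the map $\hat W\mapsto W$ is continuous and has precompact range in $C([0,k]\times\mathbb T)$. Schauder's theorem gives a fixed point $W$.

Let $t_*\in(0,k]$ be the largest time such that $W\in\mathcal K'$ on $[0,t_*]$. By \eqref{flux}, on this interval $p=(1+n)/\rho$ solves \eqref{sys} with $\sgn\eta$ replaced by $\sigma$. So \eqref{ent} holds with the same replacement. Integrate it over $\mathbb T$, with the convex function $f=\operatorname{dist}(\cdot,[m,M])^3$. This gives $m\le p\le M$, and hence also $m\le\check p\le M$. Thus $W\in\mathcal K$ on $[0,t_*]$, and $t_*=k$ by continuity.

The restrictions of these solutions to $\mathcal Q_k$ satisfy the hypotheses of Theorem \ref{comp}. Their limit is the required weak solution. Finally, under \eqref{57} we may take $m=1-a$ and $M=1+a$ for some $0<a<5/7$, and then $M<6m$. \qed

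\subsection{Proof of Theorem \ref{props}}
Let $p$ be the solution of \eqref{sys} with $\eps=0$ associated with $(u,b)$, and let $\mathcal L$ be the operator in \eqref{L}. Let $h$ be locally bounded together with $\partial_th$, $\partial_xh$, $\pe h$ and $\pe^2h$, and put $w=p-h$. Multiply the first equation of \eqref{sys} by $h$ and subtract it from the second. This gives
\[
\partial_t(\rho w)+\partial_x(\rho cw)=\pe(b\,\pe w-w\,\pe b)-\rho\,\mathcal Lh .
\]
By Lemma \ref{chain}, for every convex $f\in C^2$,
\begin{equation}\label{rel}
\partial_t\big(\rho f(w)\big)+\partial_x\big(\rho cf(w)\big)\le\pe\big(bf'(w)\pe w-f(w)\pe b\big)-\rho f'(w)\,\mathcal Lh .
\end{equation}
Note also that, by \eqref{energy}, hypothesis \eqref{Fb} holds whenever
\begin{equation}\label{Fpt}
|\mathcal F|\le C\,\Gamma^{1/2}\big(1+|\pe p|+|\pe q|\big).
\end{equation}

{\it Proof of} (i). Suppose that $\mathcal Lh\ge0$, that $h|_{t=0}\ge p_{in}$, and that $h$ and $\pe h$ are bounded on $\{p>h\}$. Take $f(w)=w_+^3$ in \eqref{rel}. Then $\Gamma=\rho w_+^3$ is bounded and \eqref{Fpt} holds. Lemma \ref{vanish} gives $p\le h$. Lower barriers are treated in the same way. The choices $h=M$ and $h=m$ prove that $m\le p\le M$.

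In particular $b\le M$. So for $\lambda>0$ the function $e_\lambda=\exp\big(\lambda(L-\eta)+\lambda^2M^2t\big)$ satisfies $\mathcal Le_\lambda\ge0$. Consider
\[
h_\pm=\beta+\alpha\pm\big(\delta+(M-m)e_\lambda\big).
\]
At $t=0$ we have $h_-\le p_{in}\le h_+$. This follows from the hypothesis for $\eta\ge L$, and from $e_\lambda\ge1$ for $\eta\le L$. On the sets $\{p>h_+\}$ and $\{p<h_-\}$ we have $e_\lambda\le1$. Hence $h_-\le p\le h_+$.

Take the infimum over rational $\lambda>0$. For $\eta\ge L$, this bounds $|p-(\beta+\alpha)|$ by the right side of \eqref{gauss}. Replacing $(\eta,\alpha)$ by $(-\eta,-\alpha)$ in the barriers gives the same bound for $|q-(\beta-\alpha)|$. The larger of these two quantities equals $|u-\alpha|+|b-\beta|$.

{\it Proof of} (ii). We use the relative entropy method (see \cite[Chapter V]{Dafermos}). Take $h=p^*$, the extension of $b^*+u^*$. The boundary conditions make $p^*$ and $\pe p^*$ continuous across $\eta=0$, so $\pe^2p^*$ is bounded. By \eqref{L} for $p^*$,
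\[
|\mathcal Lp^*|=\big|(c-c^*)\partial_xp^*-\big(b^2-(b^*)^2\big)\pe^2p^*\big|\le C\big(|w|+|\check w|\big).
\]
Add \eqref{rel}, with $f(w)=w^2$, to its reflection in $\eta$. The result is an inequality of the form required in Lemma \ref{vanish}, with $\Gamma=\rho(w^2+\check w^2)$, $J=\rho(cw^2+\check c\check w^2)$, and a flux obeying \eqref{Fpt}. Hence $w=0$ for $t\le T$.

{\it Proof of} (iii). The functions $p(\lambda^2t,\lambda^2x,\lambda\eta)$ solve \eqref{sys} with $\eps=0$. They take values in $[m,M]$, and their data tend to $\beta+\alpha\sgn\eta$ in $L^1_\loc$. By Theorem \ref{comp}, every sequence $\lambda_k\to\infty$ has a subsequence along which they converge to a solution with this datum. The periods tend to zero, so the limit does not depend on $x$.

For this limit, both $\rho$ and $n=\rho u$ solve the linear equation $\partial_tz=\pe(b^2\pe z)$ on the line. Their data are $1/\beta$ and $(\alpha/\beta)\sgn\eta$. A bounded solution $z\in\mathcal A$ of this equation with zero datum vanishes, because the energy estimate gives $\int\zeta_R^2z^2\,d\eta\le Ct/R$. Hence $\rho=1/\beta$. Then $n$ solves $\partial_tn=\beta^2\pe^2n$, and so $u=\alpha\erf\big(\eta/(2\beta\sqrt t)\big)$. Since the limit does not depend on the subsequence, the whole family converges. \qed

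\appendix

\section{Equations in the field line coordinates}\label{appA}

Let $(u,v,b,g)$ be a smooth solution of \eqref{bl}--\eqref{bc} with $\inf b>0$. Put $\psi=\int_0^yb\,d\tilde y$, so that $g=-\partial_x\psi$. Integrating the second equation of \eqref{bl} from the wall gives
\begin{equation}\label{psi}
(\partial_t+u\partial_x+v\partial_y-\partial_y^2)\psi=0 .
\end{equation}
Hence, in the variables $(t,x,\eta)$ with $\eta=\psi$, the operator in \eqref{psi} becomes $\partial_t+u\partial_x-b^2\pe^2$. The operator $b\partial_x+g\partial_y$ becomes $b\partial_x$. So \eqref{bl} turns into
\begin{equation}\label{nc}
\partial_tu+u\partial_xu-b\partial_xb=b^2\pe^2u,\qquad
\partial_tb+u\partial_xb-b\partial_xu=b^2\pe^2b .
\end{equation}
Multiplying the second equation by $-\rho^2$ gives $\partial_t\rho+\partial_x(\rho u)=-\pe^2b$, which is the first equation of \eqref{fl}. Adding $u$ times this identity to $\rho$ times the first equation of \eqref{nc} gives
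\[
\partial_t(\rho u)+\partial_x(\rho u^2-b)=b\,\pe^2u-u\,\pe^2b=\pe\big(b^2\pe(\rho u)\big).
\]
The sum and the difference of the equations in \eqref{nc} give \eqref{L}.

Conversely, given a smooth solution of \eqref{fl}, define
\[
y=Y(t,x,\eta):=\int_0^\eta\rho\,d\tilde\eta,\qquad g=b\,\partial_xY,\qquad v=\partial_tY+u\,\partial_xY+\pe b .
\]
The inverse $\psi$ of $Y$ satisfies $(\partial_y\psi,-\partial_x\psi)=(b,g)$ and \eqref{psi}. Also $v=g=0$ on the wall. The divergence of $(u,v)$ in the variables $(x,y)$ equals $b\big(\partial_t\rho+\partial_x(\rho u)+\pe^2b\big)$, which is zero. Reversing the computation above gives \eqref{bl}.

\section{Proof of Lemma \ref{alg}}\label{appB}

Inequality \eqref{key} is invariant under a common dilation of $\lambda,\mu,\nu$. We may therefore assume $[m,M]\subset(1,6)$. We take
\[
\Phi(\lambda)=(\lambda-1)(6-\lambda)(4\lambda+5),
\]
and prove \eqref{key} for $\lambda\in(1,6)$ and $\mu,\nu\in[1,6]$.

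{\it Step 1 (Reduction to $\mu=1$ and $\mu=6$).} Fix $\lambda$ and $\nu$, and put $s=\lambda+\nu$, $r=\mu+\nu$. Write
\[
H(s):=s^{-2}\Phi(s-\nu)=-4s+e_1+e_2s^{-1}+e_3s^{-2},
\]
where the $e_j$ depend only on $\nu$. The two sides of \eqref{key} are
\[
\Big(r^2+\frac{(s^2-r^2)^2}{4s^2}\Big)H(s)\qquad\text{and}\qquad r^2\big(H(r)+H'(r)(s-r)\big).
\]
We use the identities
\[
\frac1s-\frac1r+\frac{s-r}{r^2}=\frac{(s-r)^2}{sr^2},\qquad
\frac1{s^2}-\frac1{r^2}+\frac{2(s-r)}{r^3}=\frac{(s-r)^2(2s+r)}{s^2r^3}.
\]
They show that the left side of \eqref{key} minus the right side equals
\[
\frac{(s-r)^2}{s^2}\Big[e_2s+e_3\Big(1+\frac{2s}r\Big)+\frac{H(s)}4(s+r)^2\Big].
\]
Since $H(s)>0$, the bracket is a convex function of $r$ if $e_3\ge0$, and an increasing one if $e_3\le0$. In both cases its maximum over $r\in[1+\nu,6+\nu]$ is attained at an endpoint, where $r\ne s$. So it suffices to prove \eqref{key} for $\mu=1$ and $\mu=6$.

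{\it Step 2 (The case $\mu=1$).} The right side of \eqref{key} is $45(\lambda-1)$, and the left side is largest for $\nu=6$. With $s=\lambda+6$, we need
\[
P_1:=180s^4-(12-s)(4s-19)(s^2+49)^2\ge0 .
\]
In terms of $\tau=s-7\ge0$,
\[
P_1=17836\tau+43512\tau^2+10444\tau^3+1395\tau^4+101\tau^5+4\tau^6\ge0 .
\]

{\it Step 3 (The case $\mu=6$).} The right side of \eqref{key} is $145(6-\lambda)$, and the left side is largest for $\nu=1$. With $s=\lambda+1\in[2,7]$, we need
\[
P_2:=580s^4-(s-2)(4s+1)(s^2+49)^2\ge0 .
\]
In terms of $\tau=s-3\ge-1$,
\[
P_2=(7-s)\Big[812-696\tau+\tau^2\big(840+569\tau+81\tau^2+4\tau^3\big)\Big].
\]
For $\tau\ge-1$ the inner parenthesis is at least $271$. Finally, $812-696\tau+271\tau^2>0$, because $696^2<4\cdot812\cdot271$. \qed

\end{document}
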